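# Polar wiretap codes from one coin-tossing lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hof and Shamai proved that polar codes achieve the secrecy capacity, and the whole rate–equivocation region, of degraded symmetric binary-input wiretap channels. The known proofs rest on two theorems: that channels polarize, and that they polarize fast. We give a short proof that assumes neither. The smaller of the Bhattacharyya parameter and the total variation is always at most $2^{-1/2}$. One polar step squares this bound and the other at most doubles it. A coin-tossing argument turns these facts into polarization and its speed at once, and secrecy then follows from the chain rule. The same lemma gives strong secrecy without degradation, for the same family of codes and the same decoder.

## 1. The theorem and its earlier proofs

Logarithms are binary, alphabets are finite, $n=2^m$, and $[n]=\{1,\dots,n\}$.

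Alice's bits reach Bob and Eve through memoryless binary-input channels of capacities $C_B$ and $C_E$. Bob receives $Y$ and Eve receives $V$. A channel is *symmetric* if some involution $\pi$ of its outputs satisfies $\Pr(\pi y\mid 1)=\Pr(y\mid 0)$. The uniform input then attains its capacity. Eve's channel is *degraded* if it is Bob's channel followed by another channel. For symmetric degraded channels the secrecy capacity is $C_B-C_E$ [14]. We use this fact only to identify our rate as optimal.

Arıkan's invertible matrix $G_n$ over $\mathbb F_2$ is defined by $G_1=(1)$ and
$$
wG_{2n}=(w'G_n,\;w''G_n),\qquad w'_i=w_{2i-1}+w_{2i},\quad w''_i=w_{2i}. \tag{1}
$$

A *polar wiretap code* consists of a partition $[n]=A\cup N\cup F$ and a public vector $b\in\mathbb F_2^F$. Alice puts her message $U$ in $w_A$, fresh uniform bits in $w_N$, and $b$ in $w_F$. She sends $wG_n$.

Bob decodes by *successive cancellation*. For $i=1,\dots,n$, he takes $w_i$ from $b$ if $i\in F$. Otherwise he chooses the likelier value given $Y$ and his earlier decisions, treating all later bits as uniform. Let $P_e$ be the probability that he makes any error.

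**Theorem 1** (Hof–Shamai [1, Theorem 4 and Corollary 1]). *Suppose both channels are symmetric and Eve's is degraded. Let $0<\beta<1/2$.*

*(a) If $0\le R<C_B-C_E$, then for all large $n$ there are partitions with $|A|=\lceil nR\rceil$ such that, for every $b$ and every distribution of $U$,*
$$P_e=o(2^{-n^\beta}),\qquad I(U;V)=o(n).$$
*In particular, $H(U\mid V)/n\to R$ for uniform $U$.*

*(b) If $0\le R_e\le R\le C_B$ and $R_e\le C_B-C_E$, there are partitions with $|A|/n\to R$ such that, for every $b$ and uniform $U$, we have $P_e=o(2^{-n^\beta})$ and $H(U\mid V)\ge nR_e-o(n)$.*

### Earlier proofs

Versions of this theorem were also proved by Mahdavifar and Vardy [2], Andersson et al. [3], and Koyluoglu and El Gamal [4]. The extension to nonuniform messages is from [2]. With later simplifications included, the simplest complete route I know has three parts.

1. **Polarization.** Arıkan [5] proved this by martingale convergence. There are elementary proofs by Alsan and Telatar [8], Guruswami and Xia [9], Dumer [10], and Błasiok et al. [11]. They show that a suitable averaged quantity makes definite progress as long as channels remain unpolarized.
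2. **Speed.** A second argument improves polarization to the bound $2^{-n^\beta}$. This is the Arıkan–Telatar theorem [6]. The simplest proof I know is Tal's [7], which takes almost sure convergence to $\{0,1\}$ as a hypothesis.
3. **Secrecy.** The proofs in [1, 2] use a lemma that degradation passes to the synthesized channels, and they apply Fano's inequality to an auxiliary decoder for Eve. Mahdavifar and Vardy also give a chain-rule bound on leakage in their treatment of strong secrecy. That bound is the shorter tool, and we use it.

### What is new

The difficulty lies in parts 1 and 2, which the wiretap papers cite. **We replace both by Lemma 2**, whose proof consists of waiting for a run of heads and summing a geometric series.

The point is that the crude "square or double" bounds, which part 2 needs anyway, make part 1 unnecessary once they are applied to the minimum of two parameters. We need no martingale convergence, no entropy-gap or contraction inequality, and no bootstrapping. We do not even need the usual sharp bound $Z^-\le 2Z-Z^2$. To my knowledge this argument is new.

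Its ingredients have precedents. Viewing $-\log Z$ as a walk that doubles or loses one is from [6]. Dumer [10] studies the product of our two parameters. Błasiok et al. [11] treat the two extremes together through the potential $\min(\sqrt x,\sqrt{1-x})$. Lemmas 3 and 5 below are standard [2, 5, 12], and we prove them so that nothing is hidden.

Sections 2–4 contain the entire proof. They assume only Markov's inequality, the law of large numbers, and the basic properties of entropy and mutual information. Section 5 is an extension.

## 2. The coin-tossing lemma

**Lemma 2.** *Label the infinite binary tree with numbers in $[1/2,\infty]$. Suppose that every vertex with label $x$ has one child with label at least $2x$, and that its other child has label at least $x-1$. Then for each $\alpha<1/2$, the fraction of vertices at depth $m$ with label below $2^{\alpha m}$ tends to $0$, uniformly over all such labellings.*

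*Proof.* Walk down from the root by tossing a fair coin. On heads go to the doubling child, and on tails go to the other. The vertex reached at depth $m$ is uniformly distributed. Call its label $x_m$.

Fix an integer $L\ge1$, and let $\tau$ be the time at which the first run of $L+1$ heads is completed. Then $\tau$ is almost surely finite. Since all labels are at least $1/2$, we have $x_\tau\ge2^L$.

The tosses after $\tau$ are again independent and fair. Let $h_j$ count the heads among the first $j$ of them. The quantity $x_{\tau+j}2^{-h_j}$ does not decrease if the next toss is a head, and it decreases by at most $2^{-h_j}$ if the next toss is a tail. Hence
$$
x_{\tau+j}\ \ge\ 2^{h_j}(2^L-D),\qquad\text{where}\quad D=\sum_{i\ge0}2^{-h_i},\qquad \mathbb E D=\sum_{i\ge0}(3/4)^i=4.
$$
It follows that
$$
\Pr(x_m<2^{\alpha m})\le \Pr(D>2^L-1)+\Pr(\tau>m\ \text{ or }\ h_{m-\tau}<\alpha m).
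$$
The first term is at most $4/(2^L-1)$ by Markov's inequality. The second tends to $0$ by the law of large numbers. Neither depends on the labels. Let $m\to\infty$ and then $L\to\infty$. ∎

## 3. Polarization

A *pair* $P=(X;Y)$ consists of a uniform bit $X$ and an observation $Y$. We identify pairs that differ only by a relabelling of the observation. If $(X';Y')$ is an independent copy, the *children* of $P$ are
$$
P^-=(X+X';\,Y,Y'),\qquad P^+=(X';\,Y,Y',X+X').
$$
Each outcome $y$ has *weights* $p=\Pr(X=0,Y=y)$ and $q=\Pr(X=1,Y=y)$. Summing over outcomes, define
$$
Z(P)=\sum 2\sqrt{pq},\qquad T(P)=\sum|p-q|,\qquad I(P)=I(X;Y).
$$
These are the Bhattacharyya parameter, the total variation and the mutual information. All three lie in $[0,1]$.

**Lemma 3.** *Write $Z,T,I$ for the parameters of $P$. Then:*

*(a) $Z(P^+)=Z^2$ and $Z(P^-)\le2Z$.*

*(b) $T(P^-)=T^2$ and $T(P^+)\le2T$.*

*(c) $\min(Z,T)\le2^{-1/2}$.*

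*(d) $1-3Z\le I\le T$.*

*Proof.* Outcomes $y,y'$ with weights $(p,q)$ and $(p',q')$ give one outcome of $P^-$, with weights $(pp'+qq',\,pq'+qp')$. They give two outcomes of $P^+$, with weights $(pp',qq')$ and $(qp',pq')$.

(a) We have $Z(P^+)=\sum4\sqrt{pqp'q'}=Z^2$. For $P^-$, sum the inequality
$$
\begin{aligned}
\sqrt{(pp'+qq')(pq'+qp')}&=\sqrt{pq(p'^2+q'^2)+p'q'(p^2+q^2)}\\
&\le\sqrt{pq}\,(p'+q')+\sqrt{p'q'}\,(p+q).
\end{aligned}
$$

(b) The weights of $P^-$ differ by $(p-q)(p'-q')$, so $T(P^-)=T^2$. The two differences for $P^+$ are $(s+t)/2$ and $(s-t)/2$, where $s=(p+q)(p'-q')$ and $t=(p-q)(p'+q')$. So $T(P^+)\le\sum(|s|+|t|)=2T$.

(c) Since $(2\sqrt{pq})^2+(p-q)^2=(p+q)^2$, we have $2\sqrt{pq}+|p-q|\le\sqrt2\,(p+q)$. Summing gives $Z+T\le\sqrt2$.

(d) With $h$ the binary entropy function, an outcome contributes
$$
(p+q)\,h\Big(\frac p{p+q}\Big)=p\log\Big(1+\frac qp\Big)+q\log\Big(1+\frac pq\Big)
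$$
to $H(X\mid Y)=1-I$. (The contribution is $0$ if $pq=0$.) By concavity of $h$, the left side is at least $2\min(p,q)=p+q-|p-q|$. Since $\log(1+u)\le2\log(1+\sqrt u)\le3\sqrt u$, the right side is at most $6\sqrt{pq}$. Sum over outcomes. ∎

Now regard $P$ as a channel with uniform input. Let $W$ be uniform on $\mathbb F_2^n$, send $WG_n$ through $n$ copies of the channel, and call the output $Y$. Define
$$P_i=(W_i;\,Y,W_{<i}),\qquad i\in[n].$$

By (1), the experiment of length $2n$ consists of two independent experiments $(W',Y')$ and $(W'',Y'')$ of length $n$, with $W_{2i-1}=W'_i+W''_i$ and $W_{2i}=W''_i$. Knowing $W_{<2i-1}$ is the same as knowing $W'_{<i}$ and $W''_{<i}$. So the pairs numbered $2i-1$ and $2i$ at length $2n$ are $P_i^-$ and $P_i^+$.

Thus $P_1,\dots,P_n$ are the descendants of $P$ at depth $m$. The bits $W_i$ are independent and $G_n$ is invertible, so the chain rule gives
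$$
\sum_i I(P_i)=I(W;Y)=nI(P). \tag{2}
$$

**Proposition 4.** *Fix $0<\alpha<1/2$ and put $\delta=2^{-n^\alpha}$. Uniformly in $P$, all but $o(n)$ indices satisfy $\min(Z(P_i),T(P_i))\le\delta$. Moreover, the set $\mathcal G(P)=\{i:Z(P_i)\le\delta\}$ satisfies*
$$
\sum_{i\notin\mathcal G(P)}I(P_i)=o(n),\qquad |\mathcal G(P)|=nI(P)+o(n). \tag{3}
$$

*Proof.* Label each pair in the tree of descendants by
$$x=-\log\min(Z,T).$$
By Lemma 3(c), $x\ge1/2$. If $Z\le T$, then by Lemma 3(a) the plus child has label at least $2x$ and the minus child has label at least $x-1$. If $T<Z$, Lemma 3(b) gives the same with the children exchanged. Lemma 2 now proves the first claim.

Outside $\mathcal G(P)$, all but $o(n)$ indices therefore have $I(P_i)\le T(P_i)\le\delta$. This gives the first half of (3). Inside $\mathcal G(P)$ we have $1-3\delta\le I(P_i)\le1$, so (2) gives the second half. ∎

## 4. The wiretap theorem

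Keep $W$ uniform on $\mathbb F_2^n$. Let $P$ and $Q$ be Bob's and Eve's channels with uniform input, so that
$$P_i=(W_i;\,Y,W_{<i}),\qquad Q_i=(W_i;\,V,W_{<i}).$$
Expressions involving $W$ refer to this uniform experiment. The quantities $P_e$, $I(U;V)$ and $H(U\mid V)$ refer to the actual code. Symmetry connects the two.

**Lemma 5.** *If both channels are symmetric, then for every partition, every $b$ and every distribution of $U$,*
$$P_e\le\sum_{i\notin F}Z(P_i),\qquad I(U;V)\le I(W_A;V\mid W_F).$$

*Proof.* For $c\in\mathbb F_2^n$, let $\pi_c$ apply the channel's involution at the positions where $cG_n$ equals $1$. For either channel,
$$\Pr(\pi_c y\mid w+c)=\Pr(y\mid w). \tag{4}$$

Let $\mathcal E_i$ be the set of $(w,y)$ such that, given $Y=y$ and $W_{<i}=w_{<i}$, the value $w_i$ is no likelier than $w_i+1$. If Bob's first error is at $i$, then $i\notin F$ and $\mathcal E_i$ occurs. In terms of the weights of $P_i$,
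$$\Pr((W,Y)\in\mathcal E_i)=\sum\big(p\,\mathbf 1_{p\le q}+q\,\mathbf 1_{q\le p}\big)\le Z(P_i).$$
By (4), the map $(w,y)\mapsto(w+c,\pi_cy)$ preserves both probabilities and $\mathcal E_i$. So $\mathcal E_i$ has this same probability for every fixed input $w$. The union bound proves the first claim.

By (4) again, adding a constant to $b$ or to $U$ only permutes Eve's outputs, and so does not change the leakage $I(U;V)$. Mutual information is concave in the input distribution, and the translates of any distribution average to the uniform one. So uniform $U$ leaks the most. Its leakage is $I(W_A;V\mid W_F=b)$. This does not depend on $b$, and therefore equals $I(W_A;V\mid W_F)$. ∎

**Proof of Theorem 1.** Choose $\alpha\in(\beta,1/2)$, and set
$$S=\mathcal G(P),\qquad K=S\setminus\mathcal G(Q),\qquad F=[n]\setminus S.$$
By (3), $|S|=nC_B+o(n)$ and $|K|\ge n(C_B-C_E)-o(n)$. However we split $S$ into $A$ and $N$, Lemma 5 gives
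$$P_e\le n2^{-n^\alpha}=o(2^{-n^\beta}).$$

(a) Take any $A\subseteq K$. Since Eve's output can be simulated from Bob's, data processing gives $I(Q_i)\le I(P_i)$. Hence
$$
I(U;V)\le I(W_{A\cup F};V)\le\sum_{i\in A\cup F}I(Q_i)
\le\sum_{i\notin\mathcal G(Q)}I(Q_i)+\sum_{i\notin\mathcal G(P)}I(P_i)=o(n). \tag{5}
$$
The first inequality follows from Lemma 5 and the chain rule. For the second, the chain rule expands $I(W_{A\cup F};V)$ into terms $I(W_i;V,W_{(A\cup F)\cap[i-1]})$, each at most $I(Q_i)$. The final equality is (3). For large $n$ we may take $|A|=\lceil nR\rceil$, which proves (a).

(b) Choose $A\subseteq S$ of size $\min(\lceil nR\rceil,|S|)$, using elements of $K$ first. Then $|A|/n\to R$ and $|A\cap K|\ge nR_e-o(n)$. The message bits outside $K$ are independent and uniform, just like the bits in $N$. So (5) applies to the submessage $U_{A\cap K}$, and
$$H(U\mid V)\ge H(U_{A\cap K}\mid V)=|A\cap K|-o(n)\ge nR_e-o(n).\qquad∎$$

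## 5. Extension: strong secrecy without degradation

For non-degraded channels, Hof and Shamai obtain weak secrecy at rates below $C_B-C_E$ only under a conjecture [1, Section IV]. For degraded channels, the single-block construction of [2] gives strong secrecy, $I(U;V)\to0$, but does not guarantee reliability. The recent variant [17] has the same limitation. Known remedies chain several blocks [13, 16] or concatenate two polar layers, as Sutter, Renes and Renner do [15].

We use the idea of [15]: first polarize for Bob, then polarize for Eve with the frozen bits as side information. Both stages fit inside the ordinary code of Section 1, with the ordinary decoder. The uniformity in Lemma 2 keeps the proof short.

**Theorem 6.** *Suppose both channels are symmetric, with no degradation assumed. Let $0\le R<C_B-C_E$, and let $\beta,\gamma>0$ satisfy $\beta+\gamma<1/2$. For all large $n$ there are partitions with $|A|=\lceil nR\rceil$ such that, for every $b$ and every distribution of $U$,*
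$$P_e=o(2^{-n^\beta}),\qquad I(U;V)=o(2^{-n^\gamma}).$$

*Proof.* Choose $\alpha\in(\beta+\gamma,1/2)$. Write $n=\ell r$, where $\ell=2^{\lfloor m\beta/(\beta+\gamma)\rfloor}$. For some $\varepsilon>0$ and all large $n$, we have $\ell^\alpha\ge n^{\beta+\varepsilon}$ and $r^\alpha\ge n^{\gamma+\varepsilon}$.

*Reliability.* Let $S_0\subseteq[\ell]$ be the set $\mathcal G(P)$ at length $\ell$. Let $S\subseteq[n]$ consist of all descendants of its indices, and put $F=[n]\setminus S$. By (3), $|S|=r|S_0|=nC_B+o(n)$. Each step at most doubles $Z$, so Lemma 5 gives
$$P_e\le nr\,2^{-\ell^\alpha}=o(2^{-n^\beta}).$$

*Secrecy.* For $i\in S$ define
$$\widetilde Q_i=(W_i;\,V,W_{<i},W_F).$$
Define such pairs in the same way at each length from $\ell$ to $n$, taking the descendants of $[\ell]\setminus S_0$ as the frozen set. At each doubling, a frozen index $j$ is replaced by both $2j-1$ and $2j$. Knowing $(W_{2j-1},W_{2j})$ is the same as knowing $(W'_j,W''_j)$, so the recursion of Section 3 holds for these pairs too. The $\widetilde Q_i$ are therefore the descendants, at depth $\log r$, of $|S_0|$ pairs.

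Put $\eta=2^{-r^\alpha}$. By the uniformity in Proposition 4, all but $\ell\cdot o(r)=o(n)$ indices in $S$ have $Z(\widetilde Q_i)\le\eta$ or $T(\widetilde Q_i)\le\eta$. The chain rule gives
$$\sum_{i\in S}I(\widetilde Q_i)=I(W_S;V\mid W_F)\le I(W;V)=nC_E.$$
By Lemma 3(d), at most $nC_E/(1-3\eta)$ indices have $Z(\widetilde Q_i)\le\eta$. So at least $n(C_B-C_E)-o(n)$ indices in $S$ have $I(\widetilde Q_i)\le T(\widetilde Q_i)\le\eta$.

Choose $A$ among these indices and put $N=S\setminus A$. By Lemma 5 and the chain rule,
$$I(U;V)\le I(W_A;V\mid W_F)\le\sum_{i\in A}I(\widetilde Q_i)\le n\eta=o(2^{-n^\gamma}).\qquad∎$$

Theorem 6 gives unconditionally the rate for which the conjecture in [1] was introduced, but it does not decide that conjecture. Without degradation, $C_B-C_E$ may be smaller than the secrecy capacity. We make no claim about the cost of computing the index sets.

## References

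1. E. Hof and S. Shamai, *Secrecy-achieving polar-coding for binary-input memoryless symmetric wire-tap channels*, arXiv:1005.2759, 2010.
2. H. Mahdavifar and A. Vardy, *Achieving the secrecy capacity of wiretap channels using polar codes*, IEEE Trans. Inf. Theory 57, 2011; arXiv:1001.0210.
3. M. Andersson, V. Rathi, R. Thobaben, J. Kliewer and M. Skoglund, *Nested polar codes for wiretap and relay channels*, IEEE Commun. Lett. 14, 2010.
4. O. O. Koyluoglu and H. El Gamal, *Polar coding for secure transmission and key agreement*, arXiv:1003.1422, 2010.
5. E. Arıkan, *Channel polarization: a method for constructing capacity-achieving codes for symmetric binary-input memoryless channels*, IEEE Trans. Inf. Theory 55, 2009.
6. E. Arıkan and E. Telatar, *On the rate of channel polarization*, Proc. IEEE ISIT, 2009.
7. I. Tal, *A simple proof of fast polarization*, arXiv:1704.07179, 2017.
8. M. Alsan and E. Telatar, *A simple proof of polarization and polarization for non-stationary memoryless channels*, IEEE Trans. Inf. Theory 62, 2016.
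9. V. Guruswami and P. Xia, *Polar codes: speed of polarization and polynomial gap to capacity*, IEEE Trans. Inf. Theory 61, 2015.
10. I. Dumer, *An elementary description of polarization process*, arXiv:1706.06764, 2017.
11. J. Błasiok, V. Guruswami, P. Nakkiran, A. Rudra and M. Sudan, *General strong polarization*, arXiv:1802.02718, 2018.
12. B. Shuval and I. Tal, *Fast polarization for processes with memory*, arXiv:1710.02849, 2017. (They credit related total variation relations to Alsan and to Dumer.)
13. E. Şaşoğlu and A. Vardy, *A new polar coding scheme for strong security on wiretap channels*, Proc. IEEE ISIT, 2013.
14. S. K. Leung-Yan-Cheong, *On a special class of wiretap channels*, IEEE Trans. Inf. Theory 23, 1977.
15. D. Sutter, J. M. Renes and R. Renner, *Efficient one-way secret-key agreement and private channel coding via polarization*, arXiv:1304.3658, 2013.
16. T. C. Gulcu and A. Barg, *Achieving secrecy capacity of the wiretap channel and broadcast channel with a confidential component*, arXiv:1410.3422, 2014.
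17. L. Luzzi and V. Bioglio, *Finite-blocklength performance of polar wiretap codes under a total variation secrecy constraint*, arXiv:2603.28109, 2026.
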